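\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tu}{\tilde u}
\newcommand{\ta}{\tilde a}
\newcommand{\tJ}{\tilde J}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Stability of Current Density Impedance Imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal H\"older exponent for recovering a conductivity from the magnitude of one interior current density. For conductivities with a priori smoothness $s>0$ it equals $s/(s+2)$, in every dimension. The estimate is global and holds in $L^p$ for $2\le p\le\infty$. Its only hypothesis on the currents is that the magnitude of one of them is bounded above and below. For generic boundary voltages the same exponent holds in $L^1$, with data in $L^\infty$, even when there are critical points. For general boundary voltages, a H\"older estimate holds if and only if the current vanishes to uniformly finite order.
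\end{abstract}

\section{Introduction}

Electrical Impedance Tomography seeks the conductivity of a body from measurements at its boundary, and in general its stability is no better than logarithmic \cite{Man}. Hybrid methods improve on this by using interior data. In Current Density Impedance Imaging (CDII) the data are one boundary voltage and the magnitude of the current that it drives through the body, which is accessible by magnetic resonance. We refer to \cite{NTT08,MNT} for the uniqueness theory.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary. A conductivity $\sigma$ and a voltage $f\in H^{1/2}(\partial\Omega)$ determine a potential $u\in H^1(\Omega)$ through
\begin{equation}\label{PDE}
\nabla\cdot(\sigma\nabla u)=0,\qquad u|_{\partial\Omega}=f .
\end{equation}
Since only magnitudes are measured, we drop the sign in Ohm's law and write $J=\sigma\nabla u$ and $a=|J|$. The potential minimizes the weighted total variation $\int_\Omega a|Dv|$ among functions with trace $f$. Let $\tu,\tJ,\ta$ correspond to a second conductivity $\ts$ and the same $f$. We always assume
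\begin{equation}\label{ell}
0<\sigma_0\le\sigma,\ts\le\sigma_1 .
\end{equation}
For $s=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$, put $\cC^s=C^{k,\alpha}(\overline\Omega)$. In particular $C^2(\overline\Omega)\subset\cC^2$. The a priori smoothness assumption is
\begin{equation}\label{prior}
\|\sigma\|_{\cC^s},\ \|\ts\|_{\cC^s}\le\sigma_2 .
\end{equation}

Local stability is due to Montalto and Stefanov.

\begin{theorem}[\cite{MS}]
Suppose $u$ has no critical points in $\overline\Omega$, and let $0<\theta<1$. Under an a priori bound in a Sobolev space of sufficiently high order, $\|\sigma-\ts\|_{L^2}\le C\||J|-|\tJ|\|_{L^2}^{\theta}$ for all $\ts$ sufficiently close to $\sigma$ in $C^2$.
\end{theorem}

Montalto and Tamasan \cite{MT} treated partial data, again without critical points. Their estimates involve the $H^1$ norm of a component of $J-\tJ$. Lopez and Moradifam obtained an estimate in terms of the magnitudes alone, with no closeness assumption.

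\begin{theorem}[{\cite[Theorems 4.6 and 4.7]{LM}}]\label{thmLM}
Let $n=2$ or $3$. Suppose that $\sigma,\ts$ are bounded in $C^2(\overline\Omega)$, that $u,\tu\in C^1(\overline\Omega)$, and that $0<m\le|J|,|\tJ|\le M$. Suppose also that the level sets of $u$ are foliated by curves of bounded length and are well structured, in the sense of \cite{LM}. Then
\[
\|\sigma-\ts\|_{L^1(\Omega)}\le C\||J|-|\tJ|\|_{L^\infty(\Omega)}^{1/4},
\]
where $C$ depends on $\sigma$ and $f$ but not on $\ts$.
\end{theorem}

A sequel \cite{LM2} allows errors in $f$. The recent extension to $p$-area functionals in \cite{MO} has the same exponent, dimensions and geometric hypotheses as Theorem \ref{thmLM}.

These results leave open the best exponent and the need for the hypotheses on $u$. We prove (Theorem \ref{main}) that if $m\le|J|\le M$, then
\begin{equation}\label{mainest}
\|\sigma-\ts\|_{L^p(\Omega)}\le C\||J|-|\tJ|\|_{L^p(\Omega)}^{\frac{s}{s+2}}
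\end{equation}
for all $n\ge2$, $s>0$ and $2\le p\le\infty$. Nothing is assumed about $\tJ$ or about level sets, and $C$ depends only on $\Omega,s,p$ and the a priori bounds. In the setting of Theorem \ref{thmLM} this gives the exponent $1/2$, with $L^\infty$ in place of $L^1$. The exponent is optimal at every smooth conductivity and every nonconstant voltage, even in the norms of Theorem \ref{thmLM} (Theorem \ref{sharp}).

In dimension three, no choice of $f$ excludes critical points for all conductivities \cite{ABD}. We therefore also remove the lower bound on $|J|$, with the following results.
\begin{itemize}
\item For an open dense set of voltages, the exponent in the norms of Theorem \ref{thmLM} is still $s/(s+2)$ (Theorem \ref{generic}).
\item For Lipschitz conductivities, every nonconstant voltage with bounded current gives H\"older stability in the interior (Theorem \ref{general}).
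\item H\"older stability on all of $\Omega$ holds exactly when $J$ vanishes to uniformly finite order. This can fail for smooth data, and no single exponent serves all the cases where it holds (Theorem \ref{necessary} and Remark \ref{examples}).
\end{itemize}
For degenerate critical points of finite order we bound the best exponent from both sides, but do not find its exact value.

Several ideas come from earlier work. Combining ellipticity along level sets with a Poincar\'e inequality and interpolation is the scheme of \cite{MS,MT}. Lemma \ref{energy} sharpens the estimate of $\int(|J||\tJ|-J\cdot\tJ)$ in \cite{LM}. Passing from a weighted estimate to an unweighted one by unique continuation follows Alessandrini \cite{Al}. A vector potential for the current is used in \cite{QZ}, for a different problem in which the whole vector field is known. The main new tools here are Lemmas \ref{poincare} and \ref{sobolev}, two inequalities along level sets whose constants do not depend on the shape of those sets.

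Section 2 contains these inequalities. We estimate the potential in Section 3 and the conductivity in Section 4. Critical points are treated in Section 5, and optimality in Section 6.

\section{Estimates along level sets}

In Sections 2--5 we assume \eqref{ell} and
\begin{equation}\label{M}
a\le M\quad\hbox{a.e. in }\Omega .
\end{equation}
Such a bound is automatic if $\sigma$ is H\"older continuous and $\partial\Omega$ and $f$ are $C^{1,\alpha}$. Norms $\|\cdot\|_p$ and unmarked integrals are taken over $\Omega$. Unless stated otherwise, $c,C>0$ depend only on $\Omega$ and on the constants and exponents in the hypotheses. Put
\[
w=\tu-u,\qquad h=\frac1{\ts}-\frac1\sigma,\qquad E=\tJ-J,\qquad e=|a-\ta| .
\]
Then $|h|$ is bounded and comparable to $|\sigma-\ts|$. By \eqref{M}, $u$ is Lipschitz on $\overline\Omega$. Hence $w\in H^1_0(\Omega)$ satisfies $|w|\le\operatorname{osc}f\le C$, by the maximum principle.

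Let $\nabla_T\phi(x)$ denote the orthogonal projection of $\nabla\phi(x)$ onto $J(x)^\perp$. We have
\begin{equation}\label{gradw}
\nabla w=hJ+\frac{E}{\ts},\qquad\hbox{and hence}\qquad |\nabla_Tw|\le\frac{|E|}{\sigma_0}.
\end{equation}

\begin{lemma}\label{energy}
For $2\le q<\infty$,
\[
\int|w|^{q-2}|E|^2\le C\int|w|^{q-2}\,e\,(a|h|+e).
\]
\end{lemma}

\begin{proof}
Expanding $\ta^2=|J+E|^2$ and using \eqref{gradw} gives
\begin{equation}\label{ident}
\begin{aligned}
2E\cdot J&=\ta^2-a^2-|E|^2,\\
2E\cdot\nabla w&=h(\ta^2-a^2)+\Big(\frac1\sigma+\frac1{\ts}\Big)|E|^2 .
\end{aligned}
\end{equation}
Since $E$ is divergence free and $|w|^{q-2}w\in H^1_0(\Omega)$, we have $\int|w|^{q-2}E\cdot\nabla w=0$. Insert the second identity and use $|\ta^2-a^2|\le e(2a+e)$.
\end{proof}

The bounded divergence free field $J$ has a normal trace $[J,\nu]$ on $\partial\Omega$, with $|[J,\nu]|\le M$, such that
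\begin{equation}\label{trace}
\int J\cdot\nabla\psi=\int_{\partial\Omega}[J,\nu]\,\psi\,d\cH^{n-1}
\end{equation}
for all Lipschitz $\psi$ (see \cite{Anz}). The next lemma is the only place where we use that $\partial\Omega$ is connected.

\begin{lemma}\label{extension}
$J$ extends to a compactly supported divergence free field $\bar J$ on $\R^n$ with $|\bar J|\le C$. Its support lies in a ball depending only on $\Omega$.
\end{lemma}

\begin{proof}
Take an open ball $B\supset\overline\Omega$ and let $U=B\setminus\overline\Omega$. Since $\partial\Omega$ is connected, $U$ is a connected Lipschitz domain. The left side of \eqref{trace} does not change when a constant is added to $\psi$. So the trace and Poincar\'e inequalities in $W^{1,1}(U)$ give
\[
\Big|\int J\cdot\nabla\psi\Big|\le C\|\nabla\psi\|_{L^1(U)},\qquad\psi\in C^\infty(\R^n).
\]
By the Hahn--Banach theorem there is a field $J'$ on $U$ with $|J'|\le C$ and $\int_UJ'\cdot\nabla\psi=-\int_\Omega J\cdot\nabla\psi$ for all such $\psi$. Let $\bar J$ equal $J$ in $\Omega$, $J'$ in $U$, and $0$ elsewhere.
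\end{proof}

\begin{lemma}\label{poincare}
For every $\phi\in H^1_0(\Omega)$ we have $\|a\phi\|_2\le C\|\nabla_T\phi\|_2$.
\end{lemma}

\begin{proof}
Let $\Psi\in H^2_{\rm loc}$ be the Newtonian potential of $\bar J$, so that $\Delta\Psi=\bar J$, $\nabla\cdot\Psi=0$ and $|\nabla\Psi|\le C$. The matrix $A_{ij}=\partial_j\Psi_i-\partial_i\Psi_j$ is bounded and antisymmetric, and $\sum_j\partial_jA_{ij}=J_i$ in $\Omega$.

By density we may take $\phi\in C_c^\infty(\Omega)$. The $L^2$ field with components $\sum_j\partial_j(\phi^2A_{ij})$ is divergence free and has compact support in $\Omega$, so it is orthogonal to $\nabla u$. Since $\nabla u\cdot A\nabla u=0$, it follows that
\[
\int\frac{a^2\phi^2}{\sigma}=\int\phi^2J\cdot\nabla u=-2\int\phi\,\nabla u\cdot A\nabla_T\phi\le C\|a\phi\|_2\|\nabla_T\phi\|_2 .\qedhere
\]
\end{proof}

For $p=\infty$ we also need a Sobolev inequality. We use the isoperimetric inequality of Federer and Fleming \cite[4.2.10]{Fed} in the following form. If $n\ge3$ and $\Sigma\subset\R^n$ is a smooth compact oriented hypersurface with boundary, then there is a compactly supported integral $(n-1)$-current with boundary $\partial\Sigma$ and mass at most $C_n\cH^{n-2}(\partial\Sigma)^{\frac{n-1}{n-2}}$. The flux of a smooth divergence free field $Q$ on $\R^n$ is the integral of an exact form, so it depends only on the boundary. Thus
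\begin{equation}\label{FF}
\Big|\int_\Sigma Q\cdot\nu_\Sigma\,d\cH^{n-1}\Big|\le C_n\sup|Q|\;\cH^{n-2}(\partial\Sigma)^{\frac{n-1}{n-2}} .
\end{equation}

\begin{lemma}\label{sobolev}
If $a\ge m>0$, then for every $\phi\in H^1_0(\Omega)$
\[
\|\phi\|_{\frac n{n-1}}\le C\|\nabla_T\phi\|_1^{1-\frac1n}\|\nabla\phi\|_1^{\frac1n}.
\]
\end{lemma}

\begin{proof}
Let $Q$ and $v$ be mollifications of $\bar J$ and of a Lipschitz extension of $u$. Let $F$ be a bounded open set with smooth boundary, and put $P=\cH^{n-1}(\partial F)$. By Sard's theorem, for almost every $t$ the set $\Sigma_t=\overline F\cap\{v=t\}$ is a smooth hypersurface, oriented by $\nabla v$, with boundary $\partial F\cap\{v=t\}$. Let $\Phi(t)$ be the flux of $Q$ through $\Sigma_t$, and let $L(t)=\cH^{n-2}(\partial\Sigma_t)$.

The divergence theorem on $F\cap\{v<t\}$ gives $|\Phi(t)|\le CP$. For $n\ge3$, a weighted geometric mean of this bound and \eqref{FF} gives
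\[
|\Phi(t)|\le CP^{\frac1{n-1}}L(t).
\]
This also holds for $n=2$, since then either $L(t)\ge1$, or $\partial\Sigma_t$ is empty and $\Phi(t)=0$. Integrating in $t$, and using the coarea formula on $F$ and on $\partial F$, we get
\[
\Big|\int_FQ\cdot\nabla v\Big|\le CP^{\frac1{n-1}}\int_{\partial F}|\nu_F\wedge\nabla v|\,d\cH^{n-1}.
\]
For $\phi\in C_c^\infty(\Omega)$, this applies to $F_k=\{|\phi|>k\}$ for almost every $k>0$. H\"older's inequality and the coarea formula for $|\phi|$ yield
\[
\int_0^\infty\Big|\int_{F_k}Q\cdot\nabla v\Big|^{1-\frac1n}dk\le C\|\nabla\phi\|_1^{\frac1n}\|\nabla\phi\wedge\nabla v\|_1^{1-\frac1n}.
\]
As the mollification parameter tends to zero, $Q\to J$ and $\nabla v\to\nabla u$ in $L^2(\Omega)$. By Fatou's lemma the inequality holds for $J$ and $u$. Now $J\cdot\nabla u\ge m^2/\sigma_1$ and $|\nabla\phi\wedge\nabla u|\le C|\nabla_T\phi|$, while Minkowski's inequality gives $\|\phi\|_{n/(n-1)}\le\int_0^\infty|F_k|^{1-1/n}dk$. This proves the lemma for smooth $\phi$, and the general case follows by density.
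\end{proof}

\section{$L^p$ stability of the voltage potential}

In this section the conductivities need only be measurable. We keep the factor $\|h\|_p$ in the estimate, because it will be absorbed in Section 4.

\begin{theorem}\label{potential}
Suppose $a\ge m>0$. For $2\le p\le\infty$,
\begin{equation}\label{wp}
\|w\|_p^2\le C\|e\|_p\big(\|h\|_p+\|e\|_p\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $p<\infty$. Lemma \ref{poincare} with $\phi=|w|^{p/2}$, together with \eqref{gradw} and Lemma \ref{energy}, gives
\[
\int|w|^p\le C\int|w|^{p-2}|E|^2\le C\|w\|_p^{p-2}\|e\|_p(\|h\|_p+\|e\|_p).
\]
This is \eqref{wp}.

Now let $p=\infty$ and $\delta=\|e\|_\infty$. The case $\delta=0$ follows from $p=2$, and the case $\delta>1$ from $|w|\le C$. So let $0<\delta\le1$. Then $w$ is Lipschitz and $|\ta^2-a^2|\le C\delta$. Put
\[
W=\|w\|_\infty,\qquad H=\|h\|_\infty+\delta,\qquad\eta=(\delta H)^{1/2}\le H,\qquad\lambda=\frac{H}{1+1/\sigma_0}\le1 .
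\]
We must show $W\le C\eta$, and may assume $W>0$. We apply the truncation method of De Giorgi and Stampacchia in a thin layer between two level sets of $u$.

Choose $x_0\in\Omega$ and $\varsigma=\pm1$ with $\varsigma w(x_0)=W$. Let $t_0=u(x_0)$ and
\[
z=\varsigma w-\lambda|u-t_0| .
\]
Then $\max z=W$ and $z\le0$ on $\partial\Omega$. By \eqref{gradw},
\begin{equation}\label{gradz}
|\nabla_Tz|\le C|E|,\qquad|\nabla z|\le C(H+|E|).
\end{equation}
By both identities in \eqref{ident} and $\lambda\le1$,
\[
2\varsigma E\cdot\nabla z\ge\Big(\frac{1-\lambda}\sigma+\frac1{\ts}\Big)|E|^2-\Big(|h|+\frac\lambda\sigma\Big)|\ta^2-a^2|\ge\frac{|E|^2}{\sigma_1}-C\eta^2 .
\]

For $0\le k<W$ let $\phi_k=(z-k)_+\in H^1_0(\Omega)$, $V(k)=|\{z>k\}|$ and $Y(k)=\int\phi_k>0$. From $\int E\cdot\nabla\phi_k=0$ we obtain $\int_{\{z>k\}}|E|^2\le C\eta^2V(k)$. Hence \eqref{gradz} gives
\[
\|\nabla_T\phi_k\|_1\le C\eta V(k),\qquad\|\nabla\phi_k\|_1\le CHV(k).
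\]
By H\"older's inequality and Lemma \ref{sobolev},
\[
Y(k)\le\Lambda V(k)^{1+\frac1n},\qquad\hbox{where }\Lambda=C\eta^{1-\frac1n}H^{\frac1n}.
\]
The function $Y$ is Lipschitz and $-Y'=V\ge(Y/\Lambda)^{n/(n+1)}$ almost everywhere. Integrating this over $(0,W)$ gives
\begin{equation}\label{W}
W\le(n+1)\Lambda^{\frac n{n+1}}Y(0)^{\frac1{n+1}}\le(n+1)\Lambda V(0)^{\frac1n}.
\end{equation}

To estimate $V(0)$, note that $\{z>0\}\subset\{|u-t_0|<\tau\}$ with $\tau=W/\lambda$. Apply \eqref{trace} to $\psi=\max\{-\tau,\min\{u-t_0,\tau\}\}$:
\[
\frac{m^2}{\sigma_1}V(0)\le\int J\cdot\nabla\psi\le M\tau\,\cH^{n-1}(\partial\Omega).
\]
Thus $V(0)\le CW/H$. Now \eqref{W} reads $W\le C\eta^{1-1/n}W^{1/n}$, so $W\le C\eta$.
\end{proof}

\section{$L^p$ stability of the conductivity}

We now assume \eqref{prior}. Then $\|h\|_{\cC^s}\le C$, and $h$ extends to $\R^n$ with comparable norm because $\Omega$ is Lipschitz. For a ball $B$ and $0<\ell\le1$ write
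\[
\langle g\rangle_B=\Big(\frac1{|B|}\int_Bg^2\Big)^{1/2},\qquad
\cM_\ell g(x)=\Big(\ell^{-n}\int_{\Omega\cap B(x,\ell)}g^2\Big)^{1/2}.
\]
Young's convolution inequality gives $\|\cM_\ell g\|_p\le C\|g\|_p$ for $2\le p\le\infty$. Let $N_\ell=|h|$ if $s\le1$, and $N_\ell=|h|+\ell|\nabla h|$ if $s>1$.

\begin{lemma}\label{ball}
For every $x\in\Omega$ and $0<\ell\le1$, either $N_\ell(x)\le C\ell^s$, or there is a ball $B\subset\Omega\cap B(x,\ell)$ of radius $c\ell$ on which $h$ has constant sign and $|h|\ge cN_\ell(x)$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $h$ at $x$ of degree $\lceil s\rceil-1$, so that $|h-P|\le C_0\ell^s$ on $B(x,\ell)$. Since $\Omega$ is Lipschitz, $\Omega\cap B(x,\ell)$ contains a ball $B(y,2c_1\ell)$. Let $\mu$ be the maximum of $|P|$ on $\overline{B(y,c_1\ell)}$. Scaling and the equivalence of norms on polynomials of bounded degree give
\[
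N_\ell(x)\le\sup_{B(y,2\ell)}\big(|P|+\ell|\nabla P|\big)\le C\mu .
\]
If $\mu\le4C_0\ell^s$, the first alternative holds. Otherwise, the gradient bound shows that $|P|\ge\mu/2$ on a ball of radius $c\ell\le c_1\ell$ about a point where the maximum is attained. On this ball $h$ has the sign of $P$, and $|h|\ge\mu/4$.
\end{proof}

The next lemma takes the place of interpolation between derivatives of $w$. It uses no higher regularity of the potentials. Its second case is needed in Section 5.

\begin{lemma}\label{recover}
Suppose that either $a\ge m>0$, or $a$ is bounded above and below by positive multiples of $\dist(\cdot,Z)$ for a nonempty finite set $Z$. Then for $2\le p\le\infty$ and $0<\ell\le1$,
\[
\|ah\|_p\le C\big(\ell^s+\ell^{-1}\|w\|_p+\|e\|_p\big).
\]
In the second case $C$ also depends on $Z$ and on those multiples.
\end{lemma}

\begin{proof}
It suffices to prove, for almost every $x$,
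\begin{equation}\label{pointwise}
a(x)|h(x)|\le C\big(\ell^s+\ell^{-1}\cM_\ell w(x)+\cM_\ell e(x)\big).
\end{equation}
This is clear in the first alternative of Lemma \ref{ball}, so let $B$ be the ball in the second. From $\nabla w=\tJ/\ts-J/\sigma$ and $J\cdot\tJ\le a\ta$ we get
\begin{equation}\label{onesided}
-ha^2\le-J\cdot\nabla w+Cae,\qquad h\ta^2\le\tJ\cdot\nabla w+C\ta e .
\end{equation}
Let $B'$ be the concentric ball of half the radius. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, $\chi=1$ on $B'$ and $|\nabla\chi|\le C/\ell$.

If $h<0$ on $B$, multiply the first inequality in \eqref{onesided} by $\chi^2$ and integrate. Since $-\int\chi^2J\cdot\nabla w=2\int\chi wJ\cdot\nabla\chi$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{local}
|h(x)|\,\|\chi a\|_2\le C\big(\ell^{-1}\|w\|_{L^2(B)}+\|e\|_{L^2(B)}\big).
\end{equation}
If $h>0$ on $B$, the second inequality in \eqref{onesided} gives \eqref{local} with $\ta$ in place of $a$. Since $h$ is bounded and $\|\chi a\|_2\le\|\chi\ta\|_2+\|e\|_{L^2(B)}$, \eqref{local} follows in this case too.

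To deduce \eqref{pointwise} we need $a(x)\le C\langle a\rangle_{B'}$. This is immediate if $m\le a\le M$. In the second case let $\rho=\dist(\cdot,Z)$. Since $Z$ is finite, $\langle\rho\rangle_{B'}\ge c\ell$. Hence $\rho(x)\le\langle\rho\rangle_{B'}+\ell\le C\langle\rho\rangle_{B'}$.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary, and let $s>0$ and $2\le p\le\infty$. Suppose $\sigma,\ts$ satisfy \eqref{ell} and \eqref{prior}, and $0<m\le|J|\le M$. Then
\[
\|\sigma-\ts\|_{L^p(\Omega)}\le C\||J|-|\tJ|\|_{L^p(\Omega)}^{\frac s{s+2}},
\]
where $C=C(\Omega,s,p,m,M,\sigma_0,\sigma_1,\sigma_2)$.
\end{theorem}

\begin{proof}
Let $X=\|ah\|_p$ and $\delta=\|e\|_p$. As $X\le C$, we may assume $\delta\le1$. Theorem \ref{potential} gives
\begin{equation}\label{close}
\|w\|_p^2\le C\delta(X+\delta).
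\end{equation}
By Lemma \ref{recover} and Young's inequality, for $0<\ell\le1$,
\[
X\le C\Big(\ell^s+\ell^{-1}\sqrt{\delta(X+\delta)}+\delta\Big)\le\frac X2+C\big(\ell^s+\ell^{-2}\delta\big).
\]
Take $\ell=\delta^{1/(s+2)}$, or let $\ell\to0$ if $\delta=0$. Then $X\le C\delta^{s/(s+2)}$.
\end{proof}

\begin{remark}
When $\|e\|_p\le1$, inserting the theorem into \eqref{wp}, Lemma \ref{energy} and \eqref{gradw} gives
\[
\|u-\tu\|_p+\|J-\tJ\|_2\le C\|e\|_p^{\frac{s+1}{s+2}},\qquad\|\nabla u-\nabla\tu\|_2\le C\|e\|_p^{\frac s{s+2}}.
\]
Errors in the voltage are also covered. Replacing $f$ by $\tilde f$ changes the current of $\ts$ by at most $C\|f-\tilde f\|_{H^{1/2}}$ in $L^2$. So if $\tJ$ is generated by $\tilde f$, then
\[
\|\sigma-\ts\|_2\le C\big(\||J|-|\tJ|\|_2+\|f-\tilde f\|_{H^{1/2}(\partial\Omega)}\big)^{\frac s{s+2}}.
\]
\end{remark}

\begin{remark}
Connectedness of $\partial\Omega$ cannot be dropped. On a spherical shell, with $f=0$ on one sphere and $f=1$ on the other, all radial conductivities with the same value of $\int r^{1-n}\sigma(r)^{-1}dr$ produce the same current.
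\end{remark}

\section{Stability in the presence of critical points}

We first show that nondegenerate critical points do not affect the exponent in the norms of Theorem \ref{thmLM}. Through Theorem \ref{generic} we assume $\partial\Omega\in C^{2,\alpha}$, $\sigma\in C^{1,\alpha}(\overline\Omega)$ and $f\in C^{2,\alpha}(\partial\Omega)$ for some $0<\alpha<1$. Then $u\in C^{2,\alpha}(\overline\Omega)$, and $u$ depends continuously on $f$.

\begin{definition}
The voltage $f$ is \emph{regular} for $\sigma$ if $\nabla u\ne0$ on $\partial\Omega$ and $D^2u$ is invertible at every critical point of $u$ in $\Omega$.
\end{definition}

The next lemma is a standard combination of Runge approximation and transversality; compare \cite{AC}. We use the following Runge property \cite{Lax}, which holds for Lipschitz $\sigma$ by unique continuation: if $B'\Subset B$ are balls, every $H^1$ solution of $\nabla\cdot(\sigma\nabla v)=0$ in $B'$ is a limit in $L^2(B')$ of solutions in $B$.

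\begin{lemma}\label{dense}
The regular voltages form an open dense subset of $C^{2,\alpha}(\partial\Omega)$.
\end{lemma}

\begin{proof}
Regularity means that $|\nabla u|>0$ on $\partial\Omega$ and $|\nabla u|+|\det D^2u|>0$ on $\overline\Omega$. This is an open condition.

Extend $\sigma$ to a positive $C^{1,\alpha}$ function on the closure of a ball $B\supset\overline\Omega$, and fix $x\in\overline\Omega$. By scaling and Schauder estimates, the gradient at $x$ of the solution in $B(x,r)$ with boundary value $y\mapsto y_i$ tends to the $i$-th coordinate vector as $r\to0$. The Runge property and interior estimates therefore give $n$ solutions in $B$ whose gradients are independent at $x$. By compactness there are solutions $v_1,\dots,v_I$ in $B$ whose gradients span $\R^n$ at every point of $\overline\Omega$.

The $C^1$ map $(x,\xi)\mapsto\nabla(u+\sum\xi_iv_i)(x)$ has surjective derivative in $\xi\in\R^I$. Its zero sets in $\Omega\times\R^I$ and $\partial\Omega\times\R^I$ are thus $C^1$ manifolds of dimensions $I$ and $I-1$. Project them to $\R^I$. By Sard's theorem, almost every $\xi$ is a regular value of the first projection and is omitted by the second. For such $\xi$, the voltage $f+\sum\xi_iv_i|_{\partial\Omega}$ is regular.
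\end{proof}

For a regular voltage, the critical set $Z$ of $u$ is finite. Either it is empty and $a$ is bounded below, or $a$ is comparable to $\dist(\cdot,Z)$. In both cases Lemma \ref{recover} applies, and $a^{-\beta}$ is integrable for every $\beta<n$. Moreover, the weight in Lemma \ref{poincare} can be improved.

\begin{lemma}\label{hardy}
If $f$ is regular and $0<\gamma\le1$, then
\[
\int a^\gamma\phi^2\le C\int|\nabla_T\phi|^2,\qquad\phi\in H^1_0(\Omega),
\]
where $C$ also depends on $\sigma$ and $f$.
\end{lemma}

\begin{proof}
Translate a critical point to $0$. Near it, $|\nabla u|$ is comparable to $|x|$, and $D^2u\,x=\nabla u+o(|x|)$. Also $\Delta u=-\nabla\log\sigma\cdot\nabla u=o(1)$. The field $Q=|\nabla u|^2x-(x\cdot\nabla u)\nabla u$ is orthogonal to $\nabla u$, and satisfies $0\le x\cdot Q\le|x|^2|\nabla u|^2$ and
\[
\nabla\cdot Q=(n-1)|\nabla u|^2+\nabla u\cdot D^2u\,x-(x\cdot\nabla u)\Delta u=n|\nabla u|^2+o(|x|^2).
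\]
So in a small ball $B$ about $0$, the $C^1$ field $Q_\gamma=|x|^{\gamma-2}Q$ satisfies $|Q_\gamma|\le C|x|^{1+\gamma}$ and
\[
\nabla\cdot Q_\gamma\ge|x|^{\gamma-2}\big((n-2+\gamma)|\nabla u|^2+o(|x|^2)\big)\ge c|x|^\gamma .
\]
For $\psi\in H^1_0(B)$ we obtain $c\int|x|^\gamma\psi^2\le-2\int\psi\,Q_\gamma\cdot\nabla_T\psi$, and hence $\int|x|^\gamma\psi^2\le C\int|\nabla_T\psi|^2$.

Apply this to $\psi=\chi\phi$, where $\chi\in C_c^\infty(B)$ equals $1$ near $0$, and do the same at each critical point. The function $a$ is bounded below on the supports of the gradients $\nabla\chi$ and outside the sets $\{\chi=1\}$. The remaining terms are therefore controlled by Lemma \ref{poincare}.
\end{proof}

\begin{theorem}\label{generic}
Let $\partial\Omega\in C^{2,\alpha}$ and $\sigma\in C^{1,\alpha}(\overline\Omega)$, and let $f$ belong to the open dense set of voltages regular for $\sigma$. If \eqref{ell} and \eqref{prior} hold with some $s>0$, then for $1\le r<n$
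\[
\|\sigma-\ts\|_{L^r(\Omega)}\le C\||J|-|\tJ|\|_{L^\infty(\Omega)}^{\frac s{s+2}},
\]
where $C$ may depend on $\sigma$ and $f$ but not on $\ts$.
\end{theorem}

\begin{proof}
Choose $2\le p<\infty$ so large that $1/q:=1/r-1/p>1/n$, and then $0<\gamma\le1$ with $\gamma p<n$. Let $X=\|ah\|_p$ and $\delta=\|e\|_\infty$. We may assume $\delta\le1$. H\"older's inequality, Lemma \ref{hardy} with $\phi=|w|^{(p+1)/2}$, and Lemma \ref{energy} give
\[
\|w\|_p^{p+1}\le\Big(\int a^{-\gamma p}\Big)^{\frac1p}\int a^\gamma|w|^{p+1}\le C\int|w|^{p-1}|E|^2\le C\delta\,\|w\|_p^{p-1}(X+\delta).
\]
Thus \eqref{close} holds. Since $\|e\|_p\le C\delta$, the proof of Theorem \ref{main} gives $X\le C\delta^{s/(s+2)}$. Finally $\|h\|_r\le\|1/a\|_qX$, and $\|1/a\|_q<\infty$ because $q<n$.
\end{proof}

We return to Lipschitz domains and allow arbitrary critical sets. The following condition involves only the measured data.

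\begin{definition}
Let $\kappa\ge0$. The current $J$ \emph{vanishes to order at most $\kappa$} if there is $m>0$ such that
\begin{equation}\label{order}
\langle a\rangle_B\ge mr^\kappa\quad\hbox{for every ball }B=B(y,r)\subset\Omega .
\end{equation}
It \emph{vanishes to uniformly finite order} if this holds for some $\kappa$.
\end{definition}

Garofalo and Lin \cite{GL} proved that if $\sigma$ is Lipschitz and $u$ is not constant, then $|\nabla u|$ is locally a Muckenhoupt weight, and in particular locally doubling. (For $n=2$ one may add a dummy variable.) Consequently, for each compact $K\subset\Omega$, \eqref{order} holds for all balls in $K$, with $m$ and $\kappa$ depending on $K$, $\sigma$ and $f$.

\begin{theorem}\label{general}
Assume \eqref{ell}, \eqref{prior} and \eqref{M}, and let $\delta=\||J|-|\tJ|\|_{L^2(\Omega)}$.
\begin{enumerate}
\item[(a)] If $0<s\le1$, then $\|\,|J|(\sigma-\ts)\|_{L^2(\Omega)}\le C\delta^{\frac s{s+2}}$.
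\item[(b)] If \eqref{order} holds, then $\|\sigma-\ts\|_{L^2(\Omega)}\le C\delta^\theta$, where
\[
\theta=\frac s{s+2+3\kappa}\quad\hbox{if }s\ge1,\qquad\theta=\frac{s^2}{(s+2)(s+\kappa)}\quad\hbox{if }s\le1 .
\]
\item[(c)] If $s\ge1$, $f$ is not constant and $\Omega'\Subset\Omega$, then $\|\sigma-\ts\|_{L^\infty(\Omega')}\le C\delta^\theta$. Here $C$ and $\theta>0$ may depend on $\Omega'$, $\sigma$ and $f$, but not on $\ts$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\delta\le1$. Let $X=\|ah\|_2$. We claim that for every Lipschitz function $g$,
\begin{equation}\label{weighted}
X\le C\big(\|h-g\|_\infty+\delta^{1/3}\|\nabla g\|_2^{2/3}+\delta\big).
\end{equation}
To prove this we may suppose $X>\delta$. Lemmas \ref{energy} and \ref{poincare} and \eqref{gradw} then give $\|E\|_2+\|aw\|_2\le C\sqrt{\delta X}$ and $\|\nabla w\|_2\le CX$. By \eqref{gradw} and $\int J\cdot\nabla(gw)=0$,
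\begin{align*}
X^2&=\int(h-g)J\cdot\nabla w-\int wJ\cdot\nabla g-\int\frac{hJ\cdot E}{\ts}\\
&\le C\Big(\|h-g\|_\infty X+\sqrt{\delta X}\,\|\nabla g\|_2+\sqrt{\delta X}\,X\Big).
\end{align*}
Comparing $X^2$ with the largest of the three terms proves \eqref{weighted}.

For (a), let $g$ be the mollification of $h$ at scale $\ell$, so that $|h-g|\le C\ell^s$ and $|\nabla g|\le C\ell^{s-1}$. Then take $\ell=\delta^{1/(s+2)}$. Here and below, a choice that gives $\ell=0$ means that we let $\ell\to0$.

For (b), Lemma \ref{ball} and \eqref{order} imply
\begin{equation}\label{N}
N_\ell(x)\le C\big(\ell^s+\ell^{-\kappa}\cM_\ell(ah)(x)\big),
\end{equation}
so $\|N_\ell\|_2\le C(\ell^s+\ell^{-\kappa}X)$. Since $X\le C$, we can take $\ell=cX^{1/(s+\kappa)}\le1$. This gives
\[
\|h\|_2\le CX^{\frac s{s+\kappa}},\qquad\hbox{and}\qquad\|\nabla h\|_2\le CX^{\frac{s-1}{s+\kappa}}\quad\hbox{if }s>1 .
\]
For $s\le1$, combine the first bound with (a). For $s>1$, insert the second bound into \eqref{weighted} with $g=h$. This yields $X\le C\delta^{(s+\kappa)/(s+2+3\kappa)}$, and the first bound finishes the proof of (b).

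For (c), the theorem of Garofalo and Lin gives \eqref{N}, with some $\kappa$, for $x\in\Omega'$ and $\ell\le\min\{1,\frac12\dist(\Omega',\partial\Omega)\}$. By (a) with $s=1$,
\[
|h(x)|\le C\big(\ell+\ell^{-\kappa-n/2}\delta^{1/3}\big),\qquad x\in\Omega'.
\]
Take $\ell=c\delta^\theta$ with $1/\theta=3(1+\kappa+n/2)$.
\end{proof}

\section{Optimality of the stability estimates}

In this section $\partial\Omega\in C^{1,\alpha}$ for some $0<\alpha<1$. We use a weak notion of stability, which follows from each of Theorems \ref{main}, \ref{generic} and \ref{general}(b).

\begin{definition}
Let $\sigma\in\cC^s$ be positive and $0<\theta\le1$. The pair $(\sigma,f)$ is \emph{$\theta$-stable in $\cC^s$} if there is $C$ such that
\[
\|\sigma-\ts\|_{L^1(\Omega)}\le C\||J|-|\tJ|\|_{L^\infty(\Omega)}^\theta
\]
for all $\ts$ in some $\cC^s$ neighborhood of $\sigma$.
\end{definition}

We need the Schauder estimate \cite[Theorems 8.16, 8.33 and 8.34]{GT}: if $0<\gamma\le\alpha$ and $v\in H^1_0(\Omega)$ solves $\nabla\cdot(\ts\nabla v)=\nabla\cdot R$, then
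\begin{equation}\label{schauder}
\|\nabla v\|_\infty\le C\|R\|_{C^{0,\gamma}(\overline\Omega)},
\end{equation}
where $C$ depends only on $\Omega$, $\gamma$, $\sigma_0$ and a bound for $\|\ts\|_{C^{0,\gamma}}$. Constants below may depend on $\sigma$ and $f$.

\begin{theorem}\label{sharp}
Let $s>0$, let $\sigma\in C^\infty(\overline\Omega)$ be positive, and let $f$ be nonconstant. Then $(\sigma,f)$ is not $\theta$-stable in $\cC^s$ for any $\theta>\frac s{s+2}$.
\end{theorem}

\begin{proof}
Choose $t>s$ and $0<\gamma<\min\{\alpha,s\}$ with $t<\theta(t+2-\gamma)$. The function $u$ is smooth in $\Omega$, and $\nabla u\ne0$ on the closure of some ball $B\Subset\Omega$. Fix a nonzero $\chi\in C_c^\infty(B)$ and write $\nabla\chi=\beta\nabla u+\nabla_T\chi$, with $\beta\in C_c^\infty(B)$. For small $\varepsilon>0$ put $\mu=\varepsilon^t$ and $\vartheta=u/\varepsilon$, and define
\[
U=u+\varepsilon\mu\chi\cos\vartheta,\qquad q=1-\mu\chi\sin\vartheta+\varepsilon\mu\beta\cos\vartheta,\qquad\ts=\frac\sigma q .
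\]
Then $\ts-\sigma\in C_c^\infty(B)$ and $\|\ts-\sigma\|_{C^j}\le C_j\varepsilon^{t-j}$ for all $j\ge0$. By interpolation, $\|\ts-\sigma\|_{\cC^s}\le C\varepsilon^{t-s}\to0$. Since $\nabla u\ne0$ on $\overline B$, the Riemann--Lebesgue lemma gives $\int|\chi|\sin^2\vartheta\to\frac12\int|\chi|$. Hence, for small $\varepsilon$,
\begin{equation}\label{lower}
\|\ts-\sigma\|_1\ge c\varepsilon^t .
\end{equation}

By construction,
\[
\ts\nabla U=J+\varepsilon\mu\,\frac{\cos\vartheta}{q}\,\sigma\nabla_T\chi .
\]
The two terms are orthogonal, and $|J|\ge c$ on $B$. Therefore
\begin{equation}\label{length}
\big|\,|\ts\nabla U|-|J|\,\big|\le C\varepsilon^2\mu^2\quad\hbox{in }\Omega .
\end{equation}

Next we show that $U$ is close to the true potential $\tu$. In $B$ define
\[
S_{ij}=\sigma\,\frac{\partial_i\chi\,\partial_ju-\partial_j\chi\,\partial_iu}{|\nabla u|^2},\qquad
\Theta=\int_0^{\sin\vartheta}\frac{d\tau}{1-\mu\chi\tau},\qquad
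Q_i=\varepsilon^2\mu\sum_j\partial_j(\Theta S_{ij}),
\]
and extend $Q$ by zero. Since $S$ is antisymmetric, $Q$ is divergence free. Since $S\nabla u=\sigma\nabla_T\chi$, the part of $Q$ in which the derivative falls on $\vartheta$ is
\[
\varepsilon\mu\,\frac{\cos\vartheta}{1-\mu\chi\sin\vartheta}\,\sigma\nabla_T\chi .
\]
The denominator here differs from $q$ by $\varepsilon\mu\beta\cos\vartheta$. It follows that
\[
R:=\ts\nabla U-J-Q=\varepsilon^2\mu\,\mathcal R(x,\vartheta,\varepsilon,\mu),
\]
where $\mathcal R$ is smooth for $(\varepsilon,\mu)$ near $(0,0)$, periodic in $\vartheta$, and zero for $x\notin\operatorname{supp}\chi$. Thus $|R|\le C\varepsilon^{t+2}$ and $|\nabla R|\le C\varepsilon^{t+1}$, so that $\|R\|_{C^{0,\gamma}}\le C\varepsilon^{t+2-\gamma}$.

The function $v=U-\tu\in H^1_0(\Omega)$ solves $\nabla\cdot(\ts\nabla v)=\nabla\cdot R$, and $\ts$ stays bounded in $C^{0,\gamma}$. By \eqref{schauder} and \eqref{length},
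\[
\||J|-|\tJ|\|_\infty\le C\varepsilon^{t+2-\gamma}.
\]
Together with \eqref{lower}, $\theta$-stability would give $\varepsilon^t\le C\varepsilon^{\theta(t+2-\gamma)}$. This is false for small $\varepsilon$.
\end{proof}

For smooth $\sigma$, the best exponent under the hypotheses of Theorem \ref{main} or Theorem \ref{generic} is therefore exactly $s/(s+2)$. Our last result identifies the pairs for which some exponent exists.

\begin{theorem}\label{necessary}
Let $s>0$, let $\sigma\in\cC^s$ be positive, and suppose $J$ is bounded. Then $(\sigma,f)$ is $\theta$-stable in $\cC^s$ for some $\theta$ if and only if $J$ vanishes to uniformly finite order. More precisely, $\theta$-stability implies \eqref{order} for every
\[
\kappa>\frac{s+n}\theta-s .
\]
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{general}(b). Conversely, assume $\theta$-stability. Fix $0<\gamma<\min\{\alpha,s\}$ and a nonzero $\psi\in C_c^\infty(B(0,\frac12))$ with $\psi\ge0$. Given $B=B(y,r)\subset\Omega$, let
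\[
\ts(x)=\sigma(x)+c_0r^s\psi\Big(\frac{x-y}r\Big).
\]
For a small $c_0>0$ independent of $B$, this conductivity lies in the neighborhood where the stability estimate holds. Also $\|\ts-\sigma\|_1=cr^{s+n}$.

The scaled interior Schauder estimate and Poincar\'e's inequality give
\[
\sup_{B(y,r/2)}|\nabla u|+r^\gamma[\nabla u]_{C^{0,\gamma}(B(y,r/2))}\le C\langle a\rangle_B .
\]
So $R=(\sigma-\ts)\nabla u$ satisfies $\|R\|_{C^{0,\gamma}}\le Cr^{s-\gamma}\langle a\rangle_B$. We have $E=\ts\nabla w-R$, and hence $\nabla\cdot(\ts\nabla w)=\nabla\cdot R$. By \eqref{schauder},
\[
\||J|-|\tJ|\|_\infty\le\|E\|_\infty\le Cr^{s-\gamma}\langle a\rangle_B .
\]
Stability now gives $\langle a\rangle_B\ge cr^{(s+n)/\theta-s+\gamma}$, and $\gamma$ can be taken arbitrarily small.
\end{proof}

\begin{remark}\label{examples}
Let $\sigma=1$ and $\zeta=x_1+ix_2$.

On the unit ball, the current of $u=\operatorname{Re}\zeta^{k+1}$ satisfies \eqref{order} exactly when $\kappa\ge k$. For $s\ge1$, the supremum $\theta_k$ of the stability exponents therefore obeys
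\[
\frac s{s+2+3k}\le\theta_k\le\min\Big\{\frac s{s+2},\ \frac{s+n}{s+k}\Big\}.
\]
Thus $\theta_k$ is of order $1/k$. For $n=s=2$ and $k\ge15$, even the exponent $1/4$ fails.

On the unit ball centered at $(1,0,\dots,0)$, take $u=\operatorname{Re}\exp(-\zeta^{-1/2})$. Since $\operatorname{Re}\zeta^{-1/2}\ge|2\zeta|^{-1/2}$ for $x_1\ge0$, this harmonic function is smooth up to the boundary and vanishes to infinite order at the origin. So a smooth nonconstant voltage need not give any H\"older estimate on $\Omega$, and the restriction to $\Omega'\Subset\Omega$ in Theorem \ref{general}(c) is necessary.
\end{remark}

\end{document}
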